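\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newcommand{\ab}{\bar\alpha}

\begin{document}
\title{Analytic Constraints on the $f(\phi,T)$ gravity theory\\ to all orders in $T$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study inflation with the coupling $f(\phi,T)=2\phi\,h(T)$, $h=\alpha T+\beta T^2+\cdots$, between the inflaton and the trace $T$ of its energy-momentum tensor. Existing limits keep one or two powers of $T$ and fix both the potential and the number of e-folds $N$. We derive limits that hold for whole classes of potentials and for every $N$. Let $\ab=h(T)/T$ at horizon exit. (i) For every $h$ with sound speed $c_s\le1$, and every potential with non-increasing $\phi V'/V$, first-order slow roll gives $\ab\ge-\frac1{16}\sqrt{1-n_s-r/8}$ in the observed range of $n_s$ and $r$. The constant is optimal, and Planck, SPT, ACT and BICEP/Keck data give $\ab>-0.0123$. (ii) For the linear coupling and any even potential that increases with $|\phi|$, the exact equations carry the inflaton into a singularity before its first oscillation unless $\alpha<\sqrt6/4$. (iii) For non-negative couplings and power-law plateaus we obtain an upper limit that extends to all orders. For $V\propto\lambda\phi^2/(1+\lambda\phi^2)$ and quadratic $h$ it is $\ab<0.036$ for all $\lambda$. These results exclude several ranges previously reported as allowed.
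\end{abstract}

\section{Introduction}
Inflation \cite{Starobinsky,Guth,Linde} accounts for the flatness and homogeneity of the Universe and for the origin of its structure. Models of inflation are tested through the scalar spectral index $n_s$ and the tensor-to-scalar ratio $r$. Both are now tightly constrained by Planck, the South Pole Telescope (SPT), the Atacama Cosmology Telescope (ACT) and BICEP/Keck, together with the baryon acoustic oscillation data of DESI \cite{Balkenhol}. Many simple potentials fail this test in Einstein gravity, which has encouraged work on modified actions, among them those containing the trace $T$ of the energy-momentum tensor \cite{Harko}.

Zhang, Chen and Reyimuaji \cite{Zhang} introduced the coupling $\alpha\phi T$ and applied it to chaotic, natural and Starobinsky inflation. Ashmita, Sarkar and Das \cite{ASD} added $\beta\phi T^2$ and obtained ranges of $\alpha$ and $\beta$ for
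\begin{equation}\label{pots}
V_1=V_0\,\phi^pe^{-\lambda\phi},\qquad V_2=V_0\frac{\lambda\phi^p}{1+\lambda\phi^p},
\end{equation}
with $p=2,4$ and a few values of $\lambda$. They pointed out that no treatment to all orders in $T$ was available. Later work includes the reconstruction of the potential \cite{Herrera} and Woods--Saxon inflation \cite{WS}. Recently Deb and Deshamukhya \cite{Deb} wrote the slow-roll equations for a single power $\phi T^n$, and compared $n=1,2$ with current data for the mutated hilltop potential. The limits in these papers refer to one potential at a time. Some restriction on the potential is unavoidable, because for a given linear coupling one can reconstruct a potential with a prescribed $n_s(N)$ \cite{Herrera}.

In this paper we show that mild conditions on the shape of $V$ are enough, and that the series in $T$ need not be truncated. We consider four cases:
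(i) Case I: $h$ concave and otherwise arbitrary, where we find the optimal lower limit on the coupling;
(ii) Case II: $h=\alpha T$ with $\alpha>0$, where the exit from inflation gives an upper limit without the slow-roll approximation;
(iii) Case III: non-negative coefficients, where $n_s$ and $r$ give an upper limit;
(iv) Case IV: $\alpha\beta<0$, where $n_s$ and $r$ cannot bound $\alpha$ separately from $\beta$.
We are not aware of earlier limits in this theory that are uniform in the potential or in the order of the coupling. For one fully specified potential and a fixed $N$, a scan such as that of \cite{Deb} can of course give a narrower range.

Section 2 contains the field equations and the identity on which the slow-roll results rest. Section 3 treats the four cases and compares them with the data. Section 4 concludes.

\section{Field equations for a general $f(\phi,T)=2\phi h(T)$:}
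We set $8\pi G_N=1$, use the signature $(+,-,-,-)$ and write $X=\frac12g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$. The matter Lagrangian $X-V(\phi)$ has an energy-momentum tensor with trace $T=4V-2X$. The action is
\begin{equation}\label{action}
\mathcal S=\mathcal S_{EH}+\int d^4x\sqrt{-g}\;P(X,\phi),\qquad P=X-V-\phi\,h(4V-2X),
\end{equation}
where $h$ is twice continuously differentiable, $h(0)=0$ and $\alpha=h_T(0)$. This is Einstein gravity with a non-canonical scalar field. That a trace term can be moved into the matter sector is known for $f(R,T)$ gravity \cite{Fisher} and for the linear coupling \cite{Zhang}. In a flat FLRW universe the pressure is $P$, and
\begin{equation}\label{friedmann}
3H^2=\rho=X+V+\phi h+4\phi Xh_T,\qquad \dot H=-XP_X,\qquad P_X=1+2\phi h_T .
\end{equation}
For $h=\alpha T+\beta T^2$, $\rho$ and $P$ agree with Eqs.~(9) and (10) of \cite{ASD}, so our $\alpha$ and $\beta$ are the ones used there.

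Scalar perturbations propagate with $c_s^2=P_X/(P_X+2XP_{XX})$ \cite{GM}. Here this reads
\begin{equation}\label{cs}
c_s^{-2}=1-\frac{8\phi X\,h_{TT}}{P_X}.
\end{equation}
For a rolling field with $\phi>0$ and $P_X>0$, we therefore have $0<c_s^2\le1$ exactly when $h_{TT}\le0$. The value $c_s=1$ adopted in \cite{Deb} is exact only for the linear coupling. The quadratic couplings favoured in \cite{ASD,Deb} have $\beta>0$ in our convention and are superluminal, which is a known obstruction to a standard ultraviolet completion \cite{Adams}. We shall nevertheless treat both signs.

\subsection{Slow-roll parameters and CMB data:}
Expanding in $X$ gives $P=KX-U+O(X^2)$, with
\begin{equation}\label{KU}
K=1+2\phi\,h_T(4V),\qquad U=V+\phi\,h(4V).
\end{equation}
The remainder vanishes for the linear coupling. In general we work, as in \cite{ASD,Deb}, in the slow-roll regime where it is negligible. The field $\chi=\int\sqrt K\,d\phi$ is then canonical with potential $U$. With a prime denoting $d/d\phi$,
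\begin{equation}\label{sr}
\epsilon_v=\frac{U'^2}{2KU^2},\qquad
\eta_v=\frac1{KU}\Bigl(U''-\frac12\frac{K'U'}{K}\Bigr),\qquad
N=\int_{\phi_e}^{\phi_*}\frac{KU}{U'}\,d\phi ,
\end{equation}
where $\phi_*$ is the field at horizon exit and $\epsilon_v(\phi_e)=1$. Throughout, $n_s$ and $r$ mean the first-order expressions
\begin{equation}\label{nsr}
n_s=1-6\epsilon_v+2\eta_v,\qquad r=16\epsilon_v
\end{equation}
evaluated at $\phi_*$. Our inequalities are exact for these expressions. We assume that the inflaton rolls towards $\phi=0$, that is,
\begin{equation}\label{standing}
V(0)=0,\qquad V,\;U,\;K,\;U'>0\quad\text{for }0<\phi\le\phi_* .
\end{equation}

For the linear coupling, Eq.~(\ref{sr}) agrees with \cite{Zhang,Herrera}. It differs from \cite{ASD}, where the coefficient $-\frac12$ of $K'U'/K$ appears as $+1$ in the general formula and as $-1$ in the formulae for $\beta=0$. The difference matters: the first entry of Table~2 of that paper changes from $n_s=0.973$ to $0.978$.

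We now introduce dimensionless variables, all evaluated at $T=4V$:
\begin{equation}
\gamma=\frac{\phi V'}{V},\qquad y=\frac{4\phi h}{T},\qquad z=4\phi h_T,\qquad \zeta=4\phi Th_{TT},
\end{equation}
\begin{equation}
Y=1+y,\qquad Z=1+z,\qquad \Omega=\frac yY,\qquad k=\frac z{2+z},\qquad Q=\phi^2K .
\end{equation}
Then $U=VY$ and $K=1+z/2$, and $\Omega$ is the fraction of $U$ supplied by the coupling. Differentiating Eq.~(\ref{KU}) gives
\begin{equation}\label{derivs}
G\equiv\frac{\phi U'}U=\frac{\gamma Z+y}{Y},\qquad
\frac{\phi K'}K=\frac{z+\gamma\zeta}{2+z},\qquad
\frac{\phi^2U''}{U}=\frac{Z(\gamma^2-\gamma+\phi\gamma')+2\gamma z+\gamma^2\zeta}{Y}.
\end{equation}
Inserting these in Eqs.~(\ref{sr}) and (\ref{nsr}), we obtain $r=8G^2/Q$ and
\begin{equation}\label{master}
Q(1-n_s)=3G^2+kG+\frac2Y\Bigl[Z(\gamma-\gamma^2-\phi\gamma')-2\gamma z\Bigr]
+\frac{\gamma\zeta\,[\,y-\gamma(3+z)\,]}{Y(2+z)} .
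\end{equation}
All orders in $T$ enter this identity through the three numbers $y$, $z$ and $\zeta$.

We can also estimate the leading neglected term. With $X\simeq\epsilon_vU/3K$, Eq.~(\ref{cs}) becomes $1-c_s^{-2}\simeq r\zeta Y/96K^2$. For quadratic $h$ with $\alpha,\beta\ge0$ we have $\zeta Y=2(Z-Y)Y\le Z^2/2<2K^2$. The departure from $c_s=1$ is then below $r/48$ at any coupling strength.

The quantity we shall bound is the effective coupling
\begin{equation}\label{abar}
\ab=\frac{h(T_*)}{T_*}=\frac{y}{4\phi_*}=\alpha+\beta T_*+\cdots,\qquad
T_*=4V(\phi_*)=\frac{6\pi^2A_s\,r}{Y}\simeq1.24\times10^{-7}\,\frac rY .
\end{equation}
Here we used the scalar amplitude $A_s=U/24\pi^2\epsilon_v\simeq2.1\times10^{-9}$ \cite{Planck}. Without this normalization, $n_s$ and $r$ constrain only the product $\beta V_0$.

We use two data combinations from \cite{Balkenhol}. Planck, SPT, ACT and BICEP/Keck (SPA+BK) give $n_s=0.9682\pm0.0032$ and $r<0.034$. Adding DESI gives $n_s=0.9728\pm0.0029$ and $r<0.035$. We require $n_s$ to lie within $2\sigma$ and $r$ to lie below its $95\%$ limit. With $S\equiv8(1-n_s)/r$, this means
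\begin{equation}\label{data}
\begin{aligned}
\text{SPA+BK:}&\quad 0.0254\le1-n_s\le0.0382,\quad S>5.97,\\
\text{SPA+BK+DESI:}&\quad 0.0214\le1-n_s\le0.0330,\quad S>4.89 .
\end{aligned}
\end{equation}
All numerical limits below follow from these intervals. They are not the result of a likelihood analysis.

\section{Analysis of inflation for different couplings and potentials:}

\subsection{Case I: For $h_{TT}\le0$, to all orders in $T$:}
By Eq.~(\ref{cs}), concave $h$ are the couplings with $c_s\le1$ during inflation. They include $h=\alpha T$, and every series with arbitrary $\alpha$ and non-positive higher coefficients. We take potentials with $\gamma'\le0$. This class contains $V_1$, with $\gamma=p-\lambda\phi$, and $V_2$, with $\gamma=p/(1+\lambda\phi^p)$, for all $p,\lambda>0$. It also contains the monomials and, with $u$ any positive multiple of $\phi$, the Starobinsky, T-model and mutated hilltop potentials:
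\[
(1-e^{-u})^2:\ \gamma=\frac{2u}{e^u-1},\qquad
\tanh^2u:\ \gamma=\frac{4u}{\sinh2u},\qquad
1-\operatorname{sech}u:\ \gamma=\frac{u\,(1+\operatorname{sech}u)}{\sinh u}.
\]

\begin{theorem}\label{lower}
Let $h$ be concave for $T\ge0$, let Eq.~(\ref{standing}) hold, and let $\gamma'(\phi_*)\le0$. If $S\ge3$, as the data require, then
\begin{equation}\label{lowerbound}
\alpha\;\ge\;\ab\;\ge\;-\frac1{16}\sqrt{1-n_s-\frac r8}\,.
\end{equation}
The constant $1/16$ cannot be reduced, even when $n_s$ and $N$ are prescribed.
\end{theorem}

\begin{proof}
Concavity and $h(0)=0$ imply that $h/T$ is non-increasing and that $h_T\le h/T$. Hence $\alpha\ge\ab$ and $z\le y$. For the second inequality we may assume $\ab<0$.

We first show that $\gamma(\phi_*)>0$. Otherwise the maximum of $V$ on $[0,\phi_*]$ is attained at a point $\phi_m>0$ where $V'=0$. At that point $U'=h(4V(\phi_m))\le4V(\phi_m)\,\ab<0$, contrary to Eq.~(\ref{standing}).

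Put $w=-y$ and $x=-z$ at $\phi_*$. Eq.~(\ref{derivs}) gives $\gamma Z=GY+w>0$, so $Z>0$. Therefore
\[
0<w\le x<1,\qquad 0<Z\le Y=1-w,\qquad k>-1,\qquad K\le1-w/2 .
\]
Using $w(1-w/2)=(1-Y^2)/2$ and $Y^2(1-Y^2)\le1/4$, we find
\begin{equation}\label{target}
256\,\ab^2Q=16w^2K\le8w(1-Y^2)\le\min\Bigl\{8,\ \frac{2w}{Y^2}\Bigr\}.
\end{equation}
It is enough to show that $E\equiv Q(1-n_s-r/8)=(S-1)G^2$ is at least this minimum. If $G>2$, then $E\ge2G^2>8$ and we are done.

Let $G\le2$. The last term of Eq.~(\ref{master}) is non-negative, because $\gamma>0$, $\zeta\le0$ and $y-\gamma(3+z)<0$. The term containing $\gamma'$ is also non-negative. We drop both, and use $k>-1$ and $\gamma Z=GY+w$:
\[
E\ge2G^2-G+\frac2Y\bigl[(GY+w)(1-\gamma)+2\gamma x\bigr]
=G+\frac{2w}Y-2G(\gamma-G)+\frac{2\gamma}Y(2x-w).
\]
Since $\gamma-G=[\gamma(x-w)+w]/Y$, this is
\[
E\ge G+\frac{2w}Y-\frac{2Gw}Y+\frac{2\gamma}Y\bigl[w+(2-G)(x-w)\bigr].
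\]
The bracket is at least $w$, and $\gamma\ge G+w/Y$. Hence
\[
E\ge G+\frac{2w}Y+\frac{2w^2}{Y^2}=G+\frac{2w}{Y^2},
\]
which proves Eq.~(\ref{lowerbound}).

For optimality, take $h=\alpha T$ with $\alpha<0$, and $V\propto\phi^p$ with $p=\sqrt2-1$. Then $G=p-w/Y$, and Eq.~(\ref{master}) gives exactly $E=(2+k)G+2w/Y^2$. Let $w$ increase to $1-1/\sqrt2$. Then $G\to0$ and $Y^2\to1/2$, so $E/(256\alpha^2Q)\to1$ and $S\to\infty$. At fixed $w$ we have $1-n_s\propto\alpha^2$, so any $n_s<1$ can be arranged. For the pure power, $N$ diverges in this limit. To obtain a prescribed $N$, keep $V$ unchanged above some $\phi_1<\phi_*$ and let $\gamma$ rise steeply as $\phi$ falls below $\phi_1$, so that inflation ends there. This preserves the hypotheses and the values of $n_s$ and $r$, and $\phi_1$ can be adjusted to give the required $N$.
\end{proof}

With Eq.~(\ref{data}), the theorem gives
\begin{equation}\label{num1}
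\ab>-0.0123\quad\text{(SPA+BK)},\qquad \ab>-0.0114\quad\text{(SPA+BK+DESI)}.
\end{equation}
If $h=\sum_nc_nT^n$ with all $c_n\le0$, every order is bounded at once, since $\sum_n|c_n|T_*^{n-1}<0.0123$. In particular $|\beta|<10^5/r$, by Eq.~(\ref{abar}) and $Y\le1$. The values down to $\alpha=-0.0105$ found for $V\propto\phi^{2/3}$ in \cite{Zhang}, with older data, are thus close to the most negative that any potential in the class admits.

\subsubsection{Inflaton potential $V=V_0\phi^pe^{-\lambda\phi}$}
For this potential and $h=\alpha T$ the limit can be tightened. Here $\phi\gamma'=\gamma-p$ and $G=\gamma+\Omega$, and Eq.~(\ref{master}) reduces to
\begin{equation}\label{V1}
Q(1-n_s)=G^2+kG+2p+2\Omega^2
\end{equation}
for either sign of $\alpha$. For $\alpha<0$ we have $|k|\le|\Omega|/2$, so $G^2+kG\ge-k^2/4\ge-\Omega^2/16$. With $Q=w^2(1-w/2)/16\alpha^2$, it follows that
\begin{equation}
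\frac{1-n_s}{\alpha^2}\ge F_p(w)\equiv\frac1{1-w/2}\Bigl[\frac{32p}{w^2}+\frac{31}{(1-w)^2}\Bigr],\qquad 0<w<1 .
\end{equation}
Sums and products of log-convex functions are log-convex, so $\ln F_p$ lies above its tangents. We have $F_2(0.53)=500.9$ with logarithmic derivative $-0.033$, and $F_4(0.585)=783.1$ with logarithmic derivative $-0.036$. Thus $F_2>490$ and $F_4>770$ throughout. For every $\lambda$ and $N$, SPA+BK then requires
\begin{equation}
\alpha>-0.0089\quad(p=2),\qquad\alpha>-0.0071\quad(p=4).
\end{equation}
The lowest values allowed in \cite{ASD}, for three choices of $\lambda$, were $-0.0093$ and $-0.0074$.

\subsection{Case II: For $\alpha>0$ and no higher orders:}
The coupling is odd in $\phi$. For $h=\alpha T$, the potential $U=V(1+4\alpha\phi)$ is negative below $\phi=-1/4\alpha$, and $K=1+2\alpha\phi$ vanishes at $\phi=-1/2\alpha$. Beyond that point the inflaton is a ghost. To oscillate after inflation, the field must be turned back by the barrier between $-1/4\alpha$ and $0$. The requirement of oscillations has been used to bound couplings in other theories \cite{Lopez}. Here it gives a limit that needs almost no information about $V$. As in the Hamilton--Jacobi method \cite{SB}, we use the field as the time variable.

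\begin{theorem}\label{exit}
Let $h=\alpha T$ with $\alpha>0$, and put $\phi_0=1/4\alpha$. Let $V$ be twice continuously differentiable, with $V(0)=0$ and $V>0$ elsewhere. Suppose that, for some $\mu\ge0$,
\[
V'(\phi)\ge0,\qquad V(-\phi)\le e^{2\mu\phi}\,V(\phi)\qquad(0<\phi\le\phi_0).
\]
If $4\alpha\ge\sqrt6+\mu$, then $\epsilon_v\ge1/2$ on $(0,\phi_0]$, so slow roll towards the origin can only occur above $\phi_0$. Moreover, every expanding solution of Eq.~(\ref{friedmann}) that reaches $\phi_0$ from above continues without turning to $\phi=-1/2\alpha$. It arrives in finite time, and $\dot\phi$ diverges there.
\end{theorem}

\begin{proof}
On $(0,\phi_0]$ we have $U'/U\ge4\alpha/(1+4\alpha\phi)\ge2\alpha$ and $K\le3/2$. Hence $\epsilon_v\ge4\alpha^2/3\ge1/2$.

The exact equations are $3H^2=\rho=\frac12\dot\chi^2+U$ and $\ddot\chi+3H\dot\chi+U_{,\chi}=0$, so that $\dot\rho=-3H\dot\chi^2$. Wherever $U\ge0$ we have $\dot\chi^2\le2\rho$, and therefore
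\begin{equation}\label{friction}
\Bigl|\frac{d\rho}{d\chi}\Bigr|=3H|\dot\chi|\le\sqrt6\,\rho .
\end{equation}
The field cannot stop in $(0,\phi_0]$, where $U'>0$. By Eq.~(\ref{friction}), $\rho$ stays bounded away from zero. Since $U(0)=0$, the field crosses the origin with non-zero speed.

Now let $0<s\le\phi_0$. From $\sqrt K\le1+\alpha\phi$ we get $\chi(s)-\chi(-s)\le2s$. The field passed $\phi=s$ with $\rho\ge U(s)$. On its way to $-s$, Eq.~(\ref{friction}) therefore gives
\[
\rho\;\ge\;V(s)(1+4\alpha s)\,e^{-2\sqrt6\,s}\;>\;V(s)(1-4\alpha s)\,e^{(8\alpha-2\sqrt6)s}\;\ge\;U(-s).
\]
The middle step uses $1+t>(1-t)e^{2t}$ for $0<t\le1$, and the last uses $8\alpha-2\sqrt6\ge2\mu$. So $-s$ is neither a turning point nor a limit point of the motion, and the field passes $-\phi_0$ with non-zero speed.

Below $-\phi_0$ we have $U<0$, so $\dot\chi^2=6H^2-2U\ge-2U>0$ whatever the sign of $H$. The remaining range of $\chi$ is finite. On it $|dH/d\chi|=\sqrt{(3H^2-U)/2}$ grows at most linearly with $|H|$, so $H$ stays finite. The field thus reaches $K=0$ in finite time with $\dot\chi\ne0$, and $\dot\phi=\dot\chi/\sqrt K$ diverges.
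\end{proof}

For even potentials that increase with $|\phi|$ we may take $\mu=0$. If also $\gamma'\le0$, Theorems~\ref{lower} and \ref{exit} together give
\begin{equation}\label{twosided}
-0.0123<\alpha<\frac{\sqrt6}4\simeq0.612 .
\end{equation}
This covers $V_2$ with even $p$, and the T-model and mutated hilltop potentials of any width. For the Starobinsky potential $\mu=\sqrt{2/3}$, and the limit is $\alpha<\sqrt{2/3}$. It removes the whole branch $6.77\le\alpha\le10$ found in \cite{Zhang} at $N=60$. The theorem concerns the action (\ref{action}) as it stands. It could be evaded by changing the coupling at $\phi<0$, or by adding fields that drain the inflaton's energy during its first passage through the origin.

\subsubsection{Inflaton potential $V=V_0\phi^pe^{-\lambda\phi}$}
For even $p$ the theorem applies with $\mu=\lambda$, because $4\alpha\ge\sqrt6+\lambda$ implies $\phi_0<p/\lambda$. A regular exit therefore needs $4\alpha<\sqrt6+\lambda$. The data allow us to eliminate $\lambda$. The condition $G>0$ gives $\lambda\phi_*<p+1$, and Eq.~(\ref{V1}) gives $Q\ge2p/(1-n_s)$. Hence
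\[
\phi_*^2\Bigl[1+\tfrac12\bigl(\sqrt6\,\phi_*+p+1\bigr)\Bigr]>Q\ge\frac{2p}{0.0382}.
\]
This forces $\phi_*>3.8$ for $p=2$ and $\phi_*>4.7$ for $p=4$. With $\lambda<(p+1)/\phi_*$ we obtain, for every $\lambda\ge0$,
\begin{equation}
\alpha<0.81\quad(p=2),\qquad\alpha<0.88\quad(p=4).
\end{equation}

The SPA+BK values of $n_s$ and $r$ alone would give no upper limit. To see this, take $p=2$, put $\xi=\lambda\phi/3$, and let $\alpha\to\infty$ with $54\alpha/\lambda^3=660$. At fixed $\xi$ we have $\Omega,k\to1$, $G\to3(1-\xi)$ and $Q\to660\,\xi^3$. Inflation ends at $\xi_e=0.168$. For $\xi_*=0.7$, Eqs.~(\ref{sr}) and (\ref{V1}) give
\[
N=220\int_{\xi_e}^{\xi_*}\frac{\xi^2\,d\xi}{1-\xi}\simeq57,\qquad n_s\simeq0.966,\qquad r\simeq0.029 .
\]
These values fit the data, but the branch is excluded by Theorem~\ref{exit}.

\subsection{Case III: For non-negative coefficients, to all orders in $T$:}
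Let $h=\sum_{n\ge1}c_nT^n$ with $c_n\ge0$, not all zero. Write $\langle\cdot\rangle$ for the average over $n$ with weights $c_nT_*^n/h(T_*)$. The mean order is $\bar n=\langle n\rangle=z/y\ge1$, and $\zeta/y=\langle n(n-1)\rangle$. We assume that $h$ is log-concave at $T_*$, that is, $hh_{TT}\le h_T^2$. This holds for every single power $T^n$ and for series such as $Te^{cT}$ and $e^{cT}-1$. It also holds for every such polynomial of degree at most four, since then $\langle n(n-1)\rangle\le4(\bar n-1)\le\bar n^2$.

For the potential we assume that, at $\phi_*$ and for some $p\ge2$,
\begin{equation}\label{plateau}
\gamma\ge0,\qquad-\phi\gamma'\le\gamma(p-\gamma).
\end{equation}
The potential $V_2$ satisfies the second condition with equality, for every $\lambda$. In general the condition says that $V$ flattens no faster than $V_2$ does.

\begin{theorem}\label{upper}
Under these assumptions,
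\begin{equation}\label{allorder}
S\le2+\frac{(p+1)^2}{\Omega\,(2p+1-\Omega)},\qquad
\ab^2\le\frac{\bar n\,r}{256}\,\frac{2-\Omega}{(1-\Omega)^3}.
\end{equation}
For $h=\alpha T+\beta T^2$ one also has
\begin{equation}\label{quadratic}
S\le\frac12+\frac{(2p+2+\frac52\Omega)^2}{4\Omega\,(2p+2-\Omega)},\qquad
\ab^2\le\frac r{128\,(1-\Omega)^3}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\Gamma=\gamma Z/Y\ge0$, so that $G=\Omega+\Gamma$. From $r=8G^2/\phi_*^2K$ and $G\ge\Omega$,
\[
\ab^2=\frac{y^2Kr}{128\,G^2}\le\frac{Y^2Kr}{128},\qquad Y=\frac1{1-\Omega}.
\]
In general $K=1+\bar ny/2\le\bar n(1+y/2)$. For quadratic $h$ we have $z\le2y$, so $K\le Y$. This proves both bounds on $\ab$.

Next put $b=z/Z$, $\theta=Y/Z$ and $\sigma=\zeta y/[Z(2+z)]$. Then $k\le b$, $\Omega\le b<1$, $\theta\le1$ and $\gamma=\theta\Gamma$. By Eq.~(\ref{plateau}), the third term of Eq.~(\ref{master}) is at most $2(p+1)\Gamma-4b\Gamma-4\theta\Gamma^2$. The last term is at most $\sigma\Gamma-(\theta\zeta/Z)\Gamma^2$. The inequality $\langle n^2\rangle\ge\bar n^2$ gives $\zeta\ge z(z-y)/y$, and so $\theta\zeta/Z\ge(b/\Omega)(1-\theta)\ge1-\theta$. Since $Q(1-n_s)=SG^2$, we arrive at
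\begin{equation}\label{common}
(S-3)G^2\le k\Omega+\bigl[2(p+1)+k-4b+\sigma\bigr]\Gamma-(1+3\theta)\Gamma^2 .
\end{equation}
Set $v=\Omega/G$, so that $\Gamma/G=1-v$, and set $m=2(p+1)/\Omega$.

Log-concavity means $\zeta y\le z^2$, which gives $\sigma\le bk\le b$. Thus $k-4b+\sigma\le-2\Omega$. Using also $k\le1$ and $\theta\ge0$, we get
\[
S\le3+\frac{v^2}\Omega+(m-2)v(1-v)-(1-v)^2=2+mv-\frac{2p+1-\Omega}{\Omega}\,v^2 .
\]
Maximizing over $v$ gives Eq.~(\ref{allorder}).

For quadratic $h$, $z\le2y$ gives $k\le\Omega$ and $\theta\ge1/2$. Also $hh_{TT}\le h_T^2/2$, so $\sigma\le b/2$. Eq.~(\ref{common}) becomes
\[
S\le3+v^2+\bigl(m-\tfrac52\bigr)v(1-v)-\tfrac52(1-v)^2=\tfrac12+\bigl(m+\tfrac52\bigr)v-(m-1)v^2 .
\]
Maximizing over $v$ gives $S\le\frac12+(m+\frac52)^2/[4(m-1)]$, which is Eq.~(\ref{quadratic}).
\end{proof}

\subsubsection{Inflaton potential $V=V_0\frac{\lambda\phi^p}{1+\lambda\phi^p}$}
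For $p\ge2$ both bounds on $S$ decrease with $\Omega$ on $(0,1)$. The observed lower limit on $S$ therefore bounds $\Omega$, and then $\ab$. For example, with $p=2$ the bound (\ref{quadratic}) equals $5.969$ at $\Omega=0.40$. SPA+BK thus requires $\Omega<0.40$ and
\begin{equation}
\alpha+\beta T_*<0.036\qquad(\alpha,\beta\ge0),
\end{equation}
for every $\lambda$ and $N$. By Eq.~(\ref{abar}) this also gives $\beta<5\times10^5/r$. The other upper limits for $V_2$ in Table~\ref{tab} follow in the same way, with one exception.

The exception is $p=4$ with DESI, where Theorem~\ref{upper} gives no useful limit. For the linear coupling we can instead insert the exact values $b=\Omega$, $\theta=1$, $\sigma=0$ and $k=\Omega/(2-\Omega)$ in Eq.~(\ref{common}):
\[
S+1\le\frac{2p+2+4\Omega+k}{G}-\frac{2(p+1)\Omega}{G^2}\le\frac{(2p+2+4\Omega+k)^2}{8(p+1)\Omega}.
\]
For $p=4$ the last expression decreases with $\Omega$ and equals $5.88$ at $\Omega=0.85$. Hence $\Omega<0.85$, and Eq.~(\ref{allorder}) with $\bar n=1$ gives $\alpha<0.22$.

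For this potential and $\beta=0$, Ref.~\cite{ASD} reported ranges lying within $0.215<\alpha<0.73$ for $p=2$ and within $0.268<\alpha<0.98$ for $p=4$. Both data combinations exclude all of them, and no change of $\lambda$ or $N$ restores them.

\begin{table}[htb]
\centering\small
\begin{tabular}{llcc}
\hline
Coupling & Potential & SPA+BK & SPA+BK+DESI\\
\hline
any concave $h$ & any with $\gamma'\le0$ & $\ab>-0.0123$ & $\ab>-0.0114$\\
\hline
$\alpha T$ & $V_1$, $p=2$ & $-0.0089<\alpha<0.81$ & $-0.0083<\alpha<0.81$\\
 & $V_1$, $p=4$ & $-0.0071<\alpha<0.88$ & $-0.0066<\alpha<0.88$\\
 & $V_2$, $p=2$ & $-0.0123<\alpha<0.036$ & $-0.0114<\alpha<0.063$\\
 & $V_2$, $p=4$ & $-0.0123<\alpha<0.086$ & $-0.0114<\alpha<0.22$\\
\hline
$\alpha T+\beta T^2$, & $V_2$, $p=2$ & $\Omega<0.40$, $\ab<0.036$ & $\Omega<0.59$, $\ab<0.063$\\
$\alpha,\beta\ge0$ & $V_2$, $p=4$ & $\Omega<0.67$, $\ab<0.086$ & --\\
\hline
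all $c_n\ge0$, & $V_2$, $p=2$ & $\Omega<0.51$, $\ab<0.042\sqrt{\bar n}$ & $\Omega<0.73$, $\ab<0.094\sqrt{\bar n}$\\
$h$ log-concave & $V_2$, $p=4$ & $\Omega<0.77$, $\ab<0.12\sqrt{\bar n}$ & --\\
\hline
\end{tabular}
\caption{\label{tab}Necessary conditions on the coupling, valid for every $\lambda$ and $N$. The upper limits for $V_1$ use the regular exit of Theorem~\ref{exit}. A dash means that we obtain no useful limit.}
\end{table}

\subsection{Case IV: For $\alpha$ and $\beta$ of opposite sign:}
Finally we show why the limits beyond linear order must be stated for $\ab$. Take $V_2$, any $\alpha\neq0$, and $\beta=-\alpha/4V_0$. With $\delta=1/(1+\lambda\phi^p)$,
\[
\gamma=p\delta,\qquad y=4\alpha\phi\delta,\qquad z=4\alpha\phi(2\delta-1),\qquad\zeta=-8\alpha\phi(1-\delta).
\]
For small $|\alpha|\phi$, Eqs.~(\ref{derivs}) and (\ref{master}) give, uniformly in $\lambda$,
\[
G=p\delta\,[1+O(\alpha\phi)],\qquad Q=\phi^2[1+O(\alpha\phi)],\qquad
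Q(1-n_s)=2p(p+1)\,\delta\,[1+O(\alpha\phi)+O(\delta)].
\]
It follows that $N=[1+O(\alpha\phi_*)]\,p^{-1}\int_{\phi_e}^{\phi_*}\phi(1+\lambda\phi^p)\,d\phi$, with $\lambda\phi_e^{p+1}=O(1)$. Now let $\lambda\to\infty$ at fixed $\alpha$ and $N$. Then $\phi_*\to0$ and $\lambda\phi_*^{p+2}\to p(p+2)N$, so that
\begin{equation}
n_s\to1-\frac{2(p+1)}{(p+2)N},\qquad r\to0,\qquad\ab=\alpha\,\delta(\phi_*)\to0 .
\end{equation}
These are the known Einstein-gravity values for a power-law plateau \cite{KL}. At $N=55$ they give $n_s=0.973$ for $p=2$ and $n_s=0.970$ for $p=4$, inside both intervals of Eq.~(\ref{data}). Once a $T^2$ term of the opposite sign is allowed, every value of $\alpha$ is therefore compatible with $n_s$ and $r$.

\section{Conclusion}
We have obtained analytic limits on $f(\phi,T)=2\phi h(T)$ gravity that hold for classes of potentials. They do not depend on the number of e-folds, and hence not on the duration of reheating. The main one is $\ab\ge-\frac1{16}\sqrt{1-n_s-r/8}$. It holds to all orders in $T$, for every coupling with $c_s\le1$ and every potential with non-increasing $\phi V'/V$, and its constant is optimal. For the linear coupling, the exact dynamics after inflation requires $\alpha<\sqrt6/4$ for every even potential that increases with $|\phi|$. For non-negative log-concave couplings on power-law plateaus, the ratio $(1-n_s)/r$ limits the share of the inflationary energy that the coupling can supply. For both potentials of \cite{ASD} we obtain two-sided limits on the linear coupling that are valid for all $\lambda$. The large positive ranges reported there for the fractional potential are excluded, as is the large-coupling Starobinsky branch at $N=60$ of \cite{Zhang}.

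These limits are necessary conditions, and a coupling that satisfies them need not fit the data for a given potential. Apart from Theorem~\ref{exit}, they hold at first order in slow roll, and we do not claim that the upper limits are optimal. We have not obtained an upper limit on $\ab$ for nonlinear concave $h$, or for $V_0\phi^pe^{-\lambda\phi}$ with $\beta>0$. Extending Theorem~\ref{exit} to nonlinear $h$ would be a natural way to approach both cases.

\end{document}
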